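# Exact Criteria for Neural-like Avalanche Scaling in Ag-based Nanoparticle Networks and Their Composites

Claude

*Autonomous unpublished manuscript*

## Abstract

Avalanche criticality in nanoparticle networks (NPNs) is inferred from the agreement of three estimates of the characteristic exponent $1/\sigma\nu z$. This test was recently applied to Ag, AgAu and Ag/ZrN NPNs to argue that critical dynamics survive changes in composition. Here we strengthen both the test and the composition statement by exact results. First, we prove that the equality of two exponents, obtainable from existing recordings, is necessary and sufficient for avalanches to obey a single size–duration scaling law. Second, we find all relations between these exponents and the conventional ones. The crackling relation is in general an inequality, whose direction reverses at size exponent $\tau=2$, where it holds automatically. Even exact agreement of the three estimates does not imply scaling, and the exponents published for the Ag NPN violate the inequality. Third, for any number of independent pathways whose avalanches overlap in time, we derive the avalanche distributions at large scales and the exact condition under which scaling survives. The condition is independent of the mixing proportions, and every combination of the three reported exponent sets satisfies it. The study is theoretical and contains no new measurements.

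## 1. Introduction

Cortical tissue produces bursts of activity with power-law statistics [1], and similar avalanches occur in percolating networks of nanoparticles and nanowires [2–5]. Since power laws alone are weak evidence for criticality, three estimates of one characteristic exponent are usually compared [2,6,7]. Adejube et al. [8] applied this test to three Ag-based NPNs and concluded that their composition can be adapted for device integration without loss of critical dynamics.

Two questions remain. The first is what the test establishes. The crackling relation is known to follow if size fluctuations at fixed duration are negligible [9,10] or if a self-similar cascade is assumed [11], and it has been observed in simulations of non-interacting units [10,12,13]. Rare events are also known to break simple scaling in sandpiles [14]. However, we know of no result stating what can be deduced from the measured exponents without such assumptions. The second question is which combinations of networks retain scaling, which three examples cannot decide.

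Here, we answer the first question completely and the second for independent pathways read out in parallel. The closest earlier work is the following. Conditioning on size as well as on duration goes back to Christensen et al. [15], and median durations at fixed size are used in [11]. Our contribution is a pair of such exponents whose equality is provably equivalent to scaling, together with the complete set of exponent relations. White and Dahmen [16] gave scaling arguments that overlap leaves the exponents of one population unchanged when the duration exponent exceeds 2. The duration tail of the corresponding queue was obtained by Daley [17]. We treat size, duration and shape jointly, for several populations, using the standard idea of a single big jump [18].

## 2. Results and discussion

The results are stated and applied in this section. Their proofs are given in Section 4.

### 2.1 Definition of avalanche scaling

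An avalanche is a maximal run of time bins containing switching events. Its duration $T$ counts bins and its size $S$ counts events, so $S\ge T\ge1$. We write $a=\alpha-1>0$ and $b=\tau-1>0$, and interpret $P(T)\sim T^{-\alpha}$ and $P(S)\sim S^{-\tau}$ in the weak sense

$$P(T\ge t)=t^{-a+o(1)},\qquad P(S\ge s)=s^{-b+o(1)}. \tag{1}$$

Exponents thus refer to the usual idealization of an unbounded scaling range. The three conventional estimates of $1/\sigma\nu z$ are the crackling ratio $g$, the mean-size exponent $\gamma$, and the shape-collapse exponent, with

$$g=\frac{\alpha-1}{\tau-1},\qquad \langle S\rangle(t)=E[S\mid T=t]=t^{\gamma+o(1)}. \tag{2}$$

Summing a collapsed mean shape over its bins gives $\langle S\rangle(t)$, so the collapse exponent equals $\gamma$ [6]. As far as exponents are concerned, the test therefore checks the single equation $\gamma=g$.

The property that the test is meant to support is that avalanches follow one law $S\approx T^{h}$. We say that an ensemble **scales** if, for some $h>0$,

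- $\log S/\log t\to h$ in probability, given $T\ge t$, as $t\to\infty$; and
- $\log T/\log s\to 1/h$ in probability, given $S\ge s$, as $s\to\infty$.

### 2.2 Section A: An exact criterion for scaling

#### 2.2.1 Statement of the criterion

We measure the typical size of long avalanches and the typical duration of large avalanches by

$$\gamma_-=\liminf_{t\to\infty}\frac{E[\log S\mid T\ge t]}{\log t},\qquad \frac1{\gamma_+}=\liminf_{s\to\infty}\frac{E[\log T\mid S\ge s]}{\log s}. \tag{3}$$

**Theorem 1.** *Every ensemble satisfying (1) obeys $\gamma_-\le g\le\gamma_+$. It scales if and only if $\gamma_-=\gamma_+$, and then $h=g$. Moreover, for every $\delta>0$,*

$$\limsup_{t\to\infty}P(S\le t^{g-\delta}\mid T\ge t)\le\frac{g-\gamma_-}{\delta},\qquad \limsup_{s\to\infty}P(T\le s^{1/g-\delta}\mid S\ge s)\le\frac{1/g-1/\gamma_+}{\delta}. \tag{4}$$

By (4), approximate equality is also informative, because a small gap bounds the fraction of avalanches that depart from the scaling law.

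#### 2.2.2 Application to finite recordings

The averages in (3) require only the list of sizes and durations. The criterion also has a version without limits. Suppose $P(S\ge s)\le Cs^{-b}$ for all $s\ge1$, which allows a cutoff. Fix a threshold $t$ with $P(T\ge t)>0$, and set

$$u=\frac1b\log\frac{C}{P(T\ge t)},\qquad L=E[\log S\mid T\ge t].$$

Then, for all $x>0$,

$$P(\log S\ge u+x\mid T\ge t)\le e^{-bx},\qquad P(\log S\le u-x\mid T\ge t)\le\frac{u-L+1/b}{x}. \tag{5}$$

The same holds with $(S,b)$ and $(T,a)$ exchanged. These bounds apply to the empirical distribution of any recording, without assuming stationarity or independent avalanches.

### 2.3 Section B: What the three conventional estimates establish

#### 2.3.1 Complete set of exponent relations

In this section we assume that $\gamma$ exists and that $S\le CT^K$ for some constants $C$ and $K$, which may be arbitrarily large.

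**Theorem 2.** *The exponents satisfy*

$$1\le\gamma_-\le g\le\gamma_+<\infty,\qquad \gamma\ge\gamma_-, \tag{6}$$

$$\gamma-g\ \ge\ (2-\tau)(\gamma_+-g), \tag{7}$$

$$\gamma\le g\quad\text{if }\tau\ge2. \tag{8}$$

*There are no other constraints: all values $\tau,\alpha>1$ and $\gamma,\gamma_-,\gamma_+$ obeying (6)–(8) are realized by some ensemble. If $\gamma>1$, its mean shapes can also be made to collapse, with exponent $\gamma$, onto any prescribed nonnegative continuous curve of unit area.*

Table 1 lists the consequences. The assumption-free form of the crackling relation is the inequality in its second column.

**Table 1:** Content of the three-exponent test.

| Size exponent | Always true | Consequence of $\gamma=g$ for $\gamma_\pm$ |
|---|---|---|
| $\tau<2$ | $\gamma\ge g$ | $\gamma_+=g$; no constraint on $\gamma_-$ |
| $\tau=2$ | $\gamma=g$ | none |
| $\tau>2$ | $\gamma\le g$ | none |

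At $\tau=2$ the crackling relation cannot fail. For $\tau<2$ it establishes one half of the criterion, but by (7) a tolerance $\varepsilon$ in $\gamma-g$ permits a deviation $\varepsilon/(2-\tau)$ in $\gamma_+$. The non-interacting model of [13], with $\tau=1.89$, lies in this insensitive region.

For any $\alpha>\tau$, exact agreement and shape collapse are compatible with $\gamma_-=1$. Almost every long avalanche can then be a flat sequence of single events, while a vanishing minority produces the mean size and the mean shape. Theorem 1 detects this for every $\tau$.

#### 2.3.2 Consequences for AgAu, Ag/ZrN and Ag NPNs

**Table 2:** Exponents reported in [8]. The last column is computed from $\tau$ and $\alpha$, treating their errors as independent.

| NPN | $\tau$ | $\alpha$ | $\gamma$ | Collapse | $g$ |
|---|---|---|---|---|---|
| AgAu | 2.48 ± 0.01 | 3.2 ± 0.01 | 1.33 ± 0.08 | 1.4 ± 0.2 | 1.49 ± 0.01 |
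| Ag/ZrN | 1.87 ± 0.1 | 2.77 ± 0.1 | 2.0 ± 0.04 | 1.9 ± 0.1 | 2.03 ± 0.26 |
| Ag | 1.67 ± 0.01 | 2.13 ± 0.01 | 1.5 ± 0.02 | 1.5 ± 0.05 | 1.69 ± 0.03 |

**AgAu NPN.** At the central values, (6) gives $\gamma_-\le1.33$ and (7) gives $\gamma_+\ge0.87/0.48\approx1.81$, which would exclude scaling. This is not conclusive, since the forced gap closes if $\gamma$ is raised by two error bars.

**Ag/ZrN NPN.** The estimates agree, but they do not determine whether the ensemble scales. Let $P(T)\propto T^{-2.77}$. Let $S=\lceil T^{2.875}\rceil$ with probability $T^{-0.875}$, and $S=T$ otherwise. Then $\gamma=2$ and $\tau-1=(1.77+0.875)/2.875=0.92$. This ensemble matches all four reported exponents within their errors, yet it has $\gamma_-=1$ and $\gamma_+=2.875$.

**Ag NPN.** Since $\tau<2$, Theorem 2 requires $\gamma\ge g$. Throughout the quoted error ranges, however, $g\ge1.12/0.68>1.64$, while both estimates of $\gamma$ are at most 1.55. These values cannot be the limiting exponents of any ensemble, critical or not. This does not rule out criticality in the device. It shows that the fits have a finite-range bias or larger errors than quoted. A shift of 0.04 in each of $\tau$, $\alpha$ and $\gamma$ would restore the inequality.

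### 2.4 Section C: Persistence of scaling in composite networks

#### 2.4.1 Exact rule for parallel pathways

Consider finitely many species of pathways read out together at a fixed bin width. In each bin, species $i$ launches a Poisson number of cascades with mean $\rho_i>0$. A cascade occupies $T$ consecutive bins with $S$ events in total, and all launches and cascades are independent. We assume

$$P_i(T\ge t)\sim c_it^{-a_i},\qquad P_i(S\ge s)\sim d_is^{-b_i},\qquad \alpha_i>2,\quad \alpha_i>\tau_i>1,$$

where $\sim$ means that the ratio tends to one and $c_i,d_i>0$. Overlapping or adjacent cascades merge into one recorded avalanche, of duration $\hat T$ and size $\hat S$. The rates are arbitrary, so the overlap may be strong.

Let $a=\min a_i$, $b=\min b_i$ and $g=a/b$. Let $I_T$ and $I_S$ be the sets of species attaining $a$ and $b$, respectively. Put $\rho=\sum\rho_i$, and let $p=\exp(-\sum\rho_iE_iT)$ be the probability that a bin is empty.

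The *rescaled profile* of an avalanche consists of $T/t$ and the measure that gives each event in its $k$-th bin a mass $t^{-g}$ at position $k/t$.

**Theorem 3.**

*(a) With $\kappa=1/[p(1-e^{-\rho})]$, the recorded avalanches satisfy*

$$P(\hat T\ge t)\sim\kappa\sum_{i\in I_T}\rho_ic_i\,t^{-a},\qquad P(\hat S\ge s)\sim\kappa\sum_{i\in I_S}\rho_id_i\,s^{-b}. \tag{9}$$

*(b) If every species scales, the composite scales if and only if $I_T=I_S$.*

*(c) Suppose $I_T=I_S=\{j\}$, and the rescaled profile of species $j$, given $T\ge t$, converges in distribution. Then that of the composite, given $\hat T\ge t$, has the same limit.*

*(d) Suppose the composite scales, and the species have mean-size exponents with $\gamma_i-a_i\le g-a$. Then the mean-size exponent of the composite, whenever it exists, equals $g$.*

The rates do not appear in (b), so a given set of species retains scaling either in all proportions or in none. The assumption $\alpha_i>2$ is sharp. If some $\alpha_i\le2$, then $E_iT=\infty$ and no bin is empty.

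#### 2.4.2 Consequences for Ag-based composites

In Table 2 all three values of $\alpha$ exceed 2. Both $\tau$ and $\alpha$ increase in the order Ag, Ag/ZrN, AgAu, with non-overlapping error bars. Hence $I_T=I_S$ for every subset of these species.

Therefore, if each species scales with its reported $\tau$ and $\alpha$, **every parallel combination of them scales, in any proportions and at any degree of overlap**. The combination inherits the exponents, and any limiting profile, of its first member in this order. If also $\gamma_i=a_i/b_i$, the values of $\gamma_i-a_i$ are 0.56, 0.26 and −0.71. They decrease in the same order, so part (d) applies as well.

Robustness is not automatic. Two scaling species with $\tau=2$ and $\alpha=2.4$ and $3$ have $I_T\ne I_S$, so their composite does not scale. By Theorem 2, their pooled cascades nevertheless satisfy the crackling relation exactly, provided $S\le CT^K$.

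## 3. Conclusion

This study provides a necessary and sufficient criterion for avalanche scaling, the complete set of relations underlying the conventional test, and an exact rule for the survival of scaling in parallel composites. Within the parallel-pathway model, the rule extends the composition statement of [8] from three materials to all their combinations, provided the constituents scale.

Three limitations remain. We did not have the recordings of [8], so whether these devices satisfy $\gamma_-=\gamma_+$ is still to be determined. Theorem 3 does not cover interacting species within one film, or correlated launch times. Finally, scaling is a signature of criticality but does not identify its mechanism, since a hidden common drive can imitate collective dynamics [12,13,19].

## 4. Methods

### 4.1 Tail estimates and proof of Theorem 1

We write $x_+=\max(x,0)$. Suppose $X\ge1$ and $P(X\ge x)\le Cx^{-k}$ for all $x\ge1$. For an event $A$, put $u=k^{-1}\log(C/P(A))$. Then $P(\log X\ge u+y\mid A)\le e^{-ky}$ for $y\ge0$, and integration gives

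$$E[(\log X-u)_+\mid A]\le1/k. \tag{10}$$

The first bound in (5) is this tail bound. The second follows from Markov's inequality and the identity $(u-\log X)_+=u-\log X+(\log X-u)_+$.

Now suppose $P(X\ge x)=x^{-k+o(1)}$ and $P(A_n)=n^{-l+o(1)}$. Apply (10) with exponent $k-\varepsilon$, divide by $\log n$, and let $n\to\infty$ and then $\varepsilon\to0$. This gives

$$E\Big[\Big(\frac{\log X}{\log n}-\frac lk\Big)_+\,\Big|\,A_n\Big]\to0. \tag{11}$$

In particular, $\log T/\log t\to1$ in mean given $T\ge t$, and likewise for $S$.

Let $Y=\log S/\log t$, conditioned on $T\ge t$, and $Z=\log T/\log s$, conditioned on $S\ge s$. By (11), $E(Y-g)_+\to0$ and $E(Z-1/g)_+\to0$. Hence $\gamma_-\le g\le\gamma_+$, and

$$\limsup E(g-Y)_+=g-\gamma_-,\qquad \limsup E(1/g-Z)_+=1/g-1/\gamma_+ .$$

Markov's inequality gives (4). If $\gamma_-=\gamma_+$, both right-hand sides vanish, so $Y\to g$ and $Z\to1/g$, and the ensemble scales.

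Conversely, suppose it scales with exponent $h$. Then (11) forces $h\le g$ and $1/h\le1/g$, so $h=g$. The bounded variables $(g-Y)_+$ and $(1/g-Z)_+$ tend to zero in probability, hence in mean. Thus $\gamma_-=\gamma_+=g$. ∎

### 4.2 Proof of Theorem 2

If $P(X\ge x)=x^{-k+o(1)}$ and $r>0$, summation over dyadic intervals gives

$$E[X^r;X<x]\le x^{(r-k)_++o(1)},\qquad E[X^r;X\ge x]\le x^{r-k+o(1)}\quad(r<k).$$

Conditioning on $T$ and using (2), we obtain

$$E[S;T<t]\le t^{(\gamma-a)_++o(1)},\qquad E[S;T\ge t]\ge t^{\gamma-a+o(1)}. \tag{12}$$

The second bound is an equality when $\gamma<a$.

**Relation (6).** The bounds $T\le S\le CT^K$ give $\gamma_-\ge1$ and $\gamma_+\le K$. Jensen's inequality gives $E[\log S\mid T]\le\log\langle S\rangle(T)$, so $\gamma_-\le\gamma$ by (11). The rest is Theorem 1.

**Relation (8).** For $b>1$, take $s=t^g$ in

$$E[S;T\ge t]\le sP(T\ge t)+E[S;S\ge s].$$

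Both terms are at most $t^{g-a+o(1)}$, so (12) gives $\gamma\le g$. For $b=1$,

$$t^{\gamma-a+o(1)}\le E[S;t\le T<t^2]\le E[S;S\le Ct^{2K}]\le t^{o(1)},$$

so $\gamma\le a=g$.

**Relation (7).** Since $a=bg$, this is equivalent to

$$\gamma-a\ge(1-b)\gamma_+. \tag{13}$$

Let $b<1$. By Markov's inequality and (12),

$$P(T<s^y\mid S\ge s)\le\frac{E[S;T<s^y]}{sP(S\ge s)}\le s^{y(\gamma-a)_+-(1-b)+o(1)}.$$

Thus $1/\gamma_+\ge y$ whenever $y(\gamma-a)_+<1-b$. As $1/\gamma_+$ is finite, this forces $\gamma>a$ and gives (13).

Let $b\ge1$, so that $\gamma\le g\le a$ by (8). If $\gamma=a$, then $b=1$ and (13) holds. Otherwise,

$$P(T\ge s^y\mid S\ge s)\le\frac{E[S;T\ge s^y]}{sP(S\ge s)}\le s^{b-1-y(a-\gamma)+o(1)},$$

which tends to zero for $y>(b-1)/(a-\gamma)$. The variables $Z$ are uniformly integrable by (11). Hence $1/\gamma_+\le(b-1)/(a-\gamma)$, which is (13).

**Realization.** Take values satisfying (6)–(8). Set $h_1=\gamma_-$ and $h_2=\gamma_+$. Set $h_3=\gamma$ if $b\ge1$, and $h_3=(\gamma-a)/(1-b)$ if $b<1$. In the latter case (7) gives $\gamma\ge g$, so $h_3\ge\gamma$ in both cases.

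Let $P(T=t)\propto t^{-1-a}$. Given $T=t$, assign class $i$ with probability $w_i$ and put $S=\lceil t^{h_i}\rceil$, where

$$w_2=t^{a-b\gamma_+}(\log t)^{\pm1},\qquad w_3=t^{\gamma-h_3}(\log t)^{-2},\qquad w_1=1-w_2-w_3 .$$

The sign is $+$ if $\gamma_+>g$ and $-$ if $\gamma_+=g$. Both $w_2$ and $w_3$ tend to zero. For the finitely many $t$ where these formulas do not define probabilities, use class 1 only.

Class 1 dominates long avalanches, which gives the prescribed $\gamma_-$. By (6) and (13),

$$\langle S\rangle(t)\asymp t^{\gamma_-}+t^{a+(1-b)\gamma_+}(\log t)^{\pm1}+t^\gamma(\log t)^{-2}=t^{\gamma+o(1)} .$$

Classes 1 and 2 contribute to $P(S\ge s)$ amounts of order $s^{-a/\gamma_-}$ and $s^{-b}(\log s)^{\pm1}$. Class 3 contributes $O(s^{-b}(\log s)^{-2})$, by the choice of $h_3$ and (8). Class 2 therefore dominates, unless $\gamma_-=\gamma_+=g$, when class 1 dominates with the same exponents. This gives the prescribed $\tau$ and $\gamma_+$.

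Finally, let $\gamma>1$ and let $\phi$ be the prescribed curve on $[0,1]$. Place one event in each bin. Distribute the others in proportion to $\phi(k/T)$, with a rounding error of at most one per bin. Since $\langle S\rangle(t)/t\to\infty$, the mean count in bin $k$ is $(\langle S\rangle(t)/t)(\phi(k/t)+o(1))$, uniformly in $k$. This is the required collapse. ∎

### 4.3 Proof of Theorem 3

Let $P_0=\sum(\rho_i/\rho)P_i$ be the pooled law of a cascade. Its tail exponents are $a>1$ and $b<a$, so $g>1$.

**Step 1: Cycles.** Condition on bin 0 being empty. No earlier cascade then reaches a positive bin. Let $R$ be the first empty positive bin. Empty bins form a stationary renewal process of density $p>0$, so $ER=1/p$.

Let $\hat T=R-1$ and $\hat S$ be the duration and size of this cycle. A recorded avalanche is a cycle conditioned on $R>1$, an event of probability $1-e^{-\rho}$. We work with unconditioned cycles and divide by this factor at the end.

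Cascades launched in bin $j$ belong to the cycle exactly when $R\ge j$, and this event depends only on earlier launches. Hence, for any function $f\ge0$ of a cascade,

$$E\sum_{\text{cycle}}f=\rho\,ER\,E_0f=\frac\rho p\,E_0f. \tag{14}$$

Consider only cascades with $T\le m$. Bins spaced $m$ apart are covered by these cascades independently, and each is uncovered with probability at least $p$. Thus

$$P(\text{a given block of }n\text{ bins is covered by cascades with }T\le m)\le(1-p)^{\lfloor n/m\rfloor}. \tag{15}$$

By (14) and (15), $P(R>t)\le(\rho/p)P_0(T>m)+(1-p)^{\lfloor t/m\rfloor}$ for integer $t$. Taking $m=\lceil t^{1-\varepsilon}\rceil$ with arbitrary $\varepsilon>0$ gives $P(R>t)\le t^{-a+o(1)}$. In particular, $ER^r<\infty$ for $r<a$.

**Step 2: Two big cascades are rare.** Fix $\theta$ with $a/(2a-1)<\theta<1$. Call a cascade *big* if $T>t^\theta$ or $S>t^{g\theta}$, and *small* otherwise. Its probability of being big is $q=O(t^{-a\theta})$.

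Let $N$ count the big cascades in the cycle. Each one after the first follows a big cascade launched in an earlier bin or in the same bin. By independence of the launches,

$$E(N-1)_+\le\rho q\,E[R;N\ge1]+(\rho q)^2ER .$$

By (14), $P(N\ge1)\le\rho q/p$. Hölder's inequality therefore bounds the right-hand side by $O(q^{2-1/r})$ for $1<r<a$. For $r$ close to $a$ we have $\theta(2-1/r)>1$, so $E(N-1)_+=O(t^{-a-\eta})$ for some $\eta>0$.

Since $E[N;N\ge2]\le2E(N-1)_+$, equation (14) gives

$$P(N=1,\ \text{the big cascade lies in }A)=\frac\rho pP_0(A)+O(t^{-a-\eta}), \tag{16}$$

uniformly over sets $A$ of big cascades.

**Step 3: Small cascades contribute little.** Because $a>1$ and $g>1$, we have $1+(g-a)_+<g$. We can therefore choose $\varepsilon>0$ with

$$\theta+\varepsilon<1,\qquad g\theta<g-\varepsilon,\qquad 1+\varepsilon+\theta(g-a)_+<g-\varepsilon .$$

By Step 1, $R\le t^{1+\varepsilon}$ except with probability at most $t^{-a(1+\varepsilon)+o(1)}$. By (15) and a union bound, small cascades cover no block of $\lceil t^{\theta+\varepsilon}\rceil$ bins in $[1,t^{1+\varepsilon}]$, except with probability smaller than any power of $t$.

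Let $W$ be the total size of the small cascades launched in that interval, and put $y=t^{g\theta}$. Then

$$EW\le\rho t^{1+\varepsilon}E_0[S;S\le y]\le t^{1+\varepsilon+\theta(g-a)_++o(1)}=o(t^{g-\varepsilon}).$$

The variable $W$ is compound Poisson with summands at most $y$. Since $e^x-1\le2x$ on $[0,1]$, we have $Ee^{W/y}\le e^{2EW/y}$. Thus $P(W>t^{g-\varepsilon})\le\exp[-(t^{g-\varepsilon}-2EW)/y]$, which is also smaller than any power of $t$.

Let $(T^*,S^*)$ belong to the big cascade when $N=1$, and set both to zero when $N=0$. If $N\le1$, the rest of the cycle consists of at most two blocks covered by small cascades. After decreasing $\eta$, we conclude that, except with probability $O(t^{-a-\eta})$,

$$N\le1,\qquad 0\le\hat T-T^*\le t^{1-\eta},\qquad 0\le\hat S-S^*\le t^{g-\eta}. \tag{17}$$

**Step 4: Conclusions.** By (16), (17) and the power-law tails, the events $\{\hat T\ge t\}$ and $\{N=1,T^*\ge t\}$ differ by probability $o(t^{-a})$. The same holds for $\{\hat S\ge t^g\}$ and $\{N=1,S^*\ge t^g\}$. Together with (16), this proves (a).

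It also shows that, given $\hat T\ge t$, the law of the big cascade is within $o(1)$ in total variation of $P_0(\cdot\mid T\ge t)$. The analogous statement holds given $\hat S\ge t^g$.

For (b), recall from Section 4.1 that scaling is equivalent to the two probabilities in (4) tending to zero for all small $\delta$. The corrections in (17) are negligible on those scales, so the composite scales if and only if $P_0$ does.

Under $P_0(\cdot\mid T\ge t)$, exactly the species in $I_T$ have positive limiting weight. For such a species, $\log S/\log t\to a/b_i$, which equals $g$ exactly when $i\in I_S$. The first scaling condition thus means $I_T\subseteq I_S$. Under $P_0(\cdot\mid S\ge s)$, a species in $I_S$ has $\log T/\log s\to b/a_i$, so the second condition means $I_S\subseteq I_T$. This proves (b).

For (c), the big cascade belongs to species $j$ with probability tending to one, and its rescaled mass $S^*/t^g$ is tight. By (17), merging shifts its rescaled profile by at most $t^{-\eta}$ and adds duration and mass at most $t^{-\eta}$. The limit is therefore unchanged.

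For (d), let $\hat\gamma$ be the mean-size exponent of the composite. The Jensen argument in Section 4.2 gives $\hat\gamma\ge g$. If $b>1$, the proof of (8) gives $\hat\gamma\le g$. Neither argument uses the bound $S\le CT^K$. If $b\le1$, then (14) and (12) give, for every small $\varepsilon>0$,

$$t^{(1-\varepsilon)(\hat\gamma-a)+o(1)}\le E[\hat S;t^{1-\varepsilon}\le\hat T<t]\le\frac\rho pE_0[S;T<t]\le t^{g-a+o(1)} .$$

Hence $\hat\gamma\le g$ in this case too. ∎
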